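# The homology of tmf₀(5) from two Mayer–Vietoris sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrick determined the mod 2 homology of $\mathrm{tmf}_0(5)$ as a comodule algebra, using the $C_4$-equivariant homological slice spectral sequence and machine calculation. We give a short proof by hand. We apply the Tate square for a group of order two twice, first to $C_2$ and then to $C_4/C_2$. Every basis element of positive degree is a sum of explicit transfers and boundaries, so the coaction follows from the Cartan formula and the products from Frobenius reciprocity.

## 1. The theorem

Everything is 2-local, and $\mathbb Z$ means $\mathbb Z_{(2)}$. For a $\mathrm{tmf}$-module $Y$, put $H(Y)=\pi_*(\mathbb F_2\otimes_{\mathrm{tmf}}Y)$. This is an $\mathcal A(2)_*$-comodule, and $H_*(Y;\mathbb F_2)=\mathcal A_*\Box_{\mathcal A(2)_*}H(Y)$.

We write $Sq^i$ for the dual Steenrod square, which lowers degree by $i$, and $Sq=\sum Sq^i$. Only $i\le4$ is needed. These operations satisfy the Cartan formula and $Sq^3=Sq^2Sq^1$. The operations $Sq^1,Sq^2,Sq^4$ determine the coaction, and an element is primitive exactly when all three kill it.

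**Theorem** (Carrick [C, Theorem A]). *The comodule algebra $H(\mathrm{tmf}_0(5))$ has a basis $m_1,\dots,m_{24}$ with the degrees and operations in the table below, where blank entries are zero. The nonzero products of basis elements of positive degree are exactly*
$$m_3^2=m_5,\quad m_3m_4=m_7,\quad m_4^2=m_{12},\quad m_3m_{10}=m_{13},\quad m_4m_{10}=m_{17},$$
$$m_3m_{19}=m_3m_{20}=m_4m_{16}=m_4m_{17}=m_{10}^2=m_{10}m_{11}=m_{10}m_{12}=m_{22}.$$

The numbering is that of [C]. The last column refers to classes constructed in §6.

| class | degree | $Sq^1$ | $Sq^2$ | $Sq^4$ | definition |
|---|---|---|---|---|---|
| $m_1$ | 0 | | | | $1$ |
| $m_2$ | 1 | | | | $k_1$ |
| $m_3$ | 2 | $m_2$ | | | $t_2$ |
| $m_4$ | 4 | | $m_3$ | | $t_4$ |
| $m_5$ | 4 | | | | $l_4$ |
| $m_6$ | 5 | $m_5$ | | $m_2$ | $k_5$ |
| $m_7$ | 6 | | $m_5$ | | $l_6$ |
| $m_8$ | 7 | | $m_6$ | | $k_7+l_7$ |
| $m_9$ | 7 | $m_7$ | | | $l_7$ |
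| $m_{10}$ | 8 | $m_8$ | $m_7$ | $m_4$ | $k_8+t_8+t_8'$ |
| $m_{11}$ | 8 | $m_8$ | $m_7$ | | $k_8+t_8'$ |
| $m_{12}$ | 8 | | | $m_5$ | $t_8'$ |
| $m_{13}$ | 10 | | | $m_7$ | $l_{10}$ |
| $m_{14}$ | 11 | | | $m_8$ | $k_{11}+l_{11}$ |
| $m_{15}$ | 11 | $m_{13}$ | | $m_9$ | $l_{11}$ |
| $m_{16}$ | 12 | $m_{14}$ | | $m_{11}$ | $k_{12}+t_{12}$ |
| $m_{17}$ | 12 | | $m_{13}$ | $m_{12}$ | $t_{12}$ |
| $m_{18}$ | 13 | | $m_{15}$ | | $l_{13}$ |
| $m_{19}$ | 14 | | $m_{16}$ | $m_{13}$ | $k_{14}+t_{14}$ |
| $m_{20}$ | 14 | $m_{18}$ | $m_{17}$ | $m_{13}$ | $t_{14}$ |
| $m_{21}$ | 15 | | | | $p_{15}$ |
| $m_{22}$ | 16 | | | | $p_{16}$ |
| $m_{23}$ | 17 | | $m_{21}$ | $m_{18}$ | $l_{17}$ |
| $m_{24}$ | 18 | $m_{23}$ | $m_{22}$ | $m_{19}+m_{20}$ | $k_{18}$ |

### Previous work and what is new

Carrick, Hill and Ravenel introduced the homological slice spectral sequence and computed $H_*\mathrm{tmf}_0(3)$ [CHR]. Carrick and Hill proved that the fixed points of $BP^{((G))}\langle m\rangle$ have finitely presented cohomology [CH].

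The only previous proof of the theorem that I know is [C, §§2–9]. It computes four rounds of $C_4$-differentials on infinite pages and proves collapse by a Hilbert series argument. It then solves the extension problems by a machine enumeration of 2304 candidate coactions and further $RO(C_4)$-graded calculations.

What is new here is the proof, which needs none of those steps. Its main point (§5) is that the homology of the geometric fixed points is a cofree comodule. Together with a count of degrees, this determines the Tate square for $C_4/C_2$. I do not reprove the applications of the theorem in [C, Theorems B and C].

Several ideas are borrowed. Reading the Tate square as a sheaf on $\mathbb P^1$ appears in [DHM], where the Tate square viewpoint is credited to Dylan Wilson. A version of the square was used for $BP_{\mathbb R}$ in [CHR], whose classes $x_n$ correspond to our $\beta_{2^n}$. The ring in §4 was computed differently in [C]. From [C] I also take the ansatz for the Weyl action and the idea of deciding a top-degree product by integral lifts. No computation of [C] is assumed.

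### Inputs

As in [C], $\mathrm{tmf}_0(5)$ means $E^{C_4}$, where $E=\mathrm{tmf}_1(5)$ is Quinn's commutative $C_4$-ring spectrum under $\mathrm{tmf}$. We use the same description of $E$ as [C] does, due to Quinn [Q] and, for the curve, Behrens–Ormsby [BO].

* **(E1)** We have $\pi_*^eE=\mathbb Z[a,b]$ with $|a|=|b|=2$, and a generator $\gamma$ of $C_4$ acts by $a\mapsto b\mapsto-a$. The formal group and the images of $c_4,c_6$ are those of the curve $Y^2+(a+b)XY+a^2bY=X^3+abX^2$.
* **(E2)** $E$ is a form of $BP^{((C_4))}\langle1\rangle$ with generator $\bar t_1=\bar a$ lifting $a$. In particular it is connective and Real oriented, $\underline\pi_0E=\underline{\mathbb Z}$, and $\pi^{C_2}_{n(1+\sigma)}E\cong\pi^e_{2n}E$. Its slice associated graded is $H\underline{\mathbb Z}[\bar a,\bar b]$.

By (E1), $v_1\equiv a+b \bmod 2$ and $v_2\equiv a^3\bmod(2,v_1)$. We also use the following standard results.

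* **(S1)** [M] We have $H(\mathbb F_2)=\mathcal A(2)_*=\mathbb F_2[\xi_1,\xi_2,\xi_3]/(\xi_1^8,\xi_2^4,\xi_3^2)$, so $\mathbb F_2$ is a finite $\mathrm{tmf}$-module. Also $\mathrm{tmf}_1(3)\simeq\mathrm{tmf}\otimes DA(1)$, where $DA(1)$ has eight even cells, and $\mathrm{tmf}_1(3)/(2,v_1,v_2)=\mathbb F_2$.
* **(S2)** [HK], [HHR, especially Theorem 9.9] For $G=C_2,C_4$ we have $\Phi^GBP^{((G))}=H\mathbb F_2$ and $\pi_*\Phi^GH\underline{\mathbb Z}=\mathbb F_2[\mu]$ with $|\mu|=2$. Applying $\Phi^G$ to the slice tower of $BP^{((G))}$ gives $d_3\mu=\bar v_1$ and $d_7\mu^2=\bar v_2$ for $C_2$, and $d_5\mu=N\bar t_1$ for $C_4$.

## 2. Geometric and underlying homology

**Lemma 1.** *The Poincaré series of $H(\Phi^{C_2}E)$ and $H(\Phi^{C_4}E)$ are respectively*
$$\frac{(1+T+T^2)(1+T^3)(1+T^6)(1+T^7)}{1-T},\qquad\frac{(1+T^3)(1+T^4)(1+T^6)(1+T^7)}{1-T}.$$
*The class $\bar a^3$ vanishes in $\pi_*\Phi^{C_2}E$. The primitives of $H(\Phi^{C_4}E)$ are $\pi_*\Phi^{C_4}E=\mathbb F_2[\mu^2]$, and this ring injects into $\pi_*\Phi^{C_4}H\underline{\mathbb F}_2$.*

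*Proof.* Apply $\Phi^G$ to the slice tower of $E$ and use (S2).

For $C_2$ we start with $\mathbb F_2[\mu,\bar a,\bar b]$, where $|\bar a|=|\bar b|=1$. The differentials $d_3\mu=\bar a+\bar b$ and $d_7\mu^2=\bar a^3$ leave $\mathbb F_2[\mu^4,\bar a]/(\bar a^3)$. This lies in slices $0,2,4$, so there are no further differentials.

For $C_4$ the induced slices disappear and we start with $\mathbb F_2[\mu,N\bar a]$. The differential $d_5\mu=N\bar a$ leaves $\mathbb F_2[\mu^2]$ in the zero slice. The homotopy $\mathbb F_2[\mu]$ of that slice is killed by 2, so it injects into $\pi_*\Phi^{C_4}H\underline{\mathbb F}_2$.

Each $\Phi^GE$ is an $H\mathbb F_2$-module, so its cohomology is free over $\mathcal A$. By change of rings, $H(\Phi^GE)\cong\mathcal A(2)_*\otimes\pi_*\Phi^GE$, with primitives the Hurewicz image. The two series follow. ∎

By (E2), the Weierstrass coordinate lifts to a Real orientation. Let $BP_{\mathbb R}\to E$ be its 2-typification. Put
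$$U=H(E^e),\qquad L=\pi_*(\mathbb Z\otimes_{\mathrm{tmf}}E^e).$$
The orientation sends the generator of $H_{2n}\mathbb{CP}^\infty$ to the coefficient of $T^n$ in the exponential of the formal group law. Let $s\in L_2$ and $r\in L_6$ be these classes for $n=2$ and $n=4$.

**Lemma 2.**

1. *In $U$ we have $a=b$ and $a^3=0$. The monomials $a^ks^ir^j$ with $k\le2$, $i\le3$, $j\le1$ are a basis, and the product pairing into $U_{16}=\mathbb F_2$ is perfect.*
2. *$L$ is torsion-free, $L/2=U$, and $L\otimes\mathbb Q=\mathbb Q[a,b]/(c_4,c_6)$.*
3. *We have $\gamma s=s+a$. There is $Q\in L_8$ with $Q\equiv ar\bmod 2$ such that neither $a^5s^3$ nor $Q(Q-\gamma Q)$ lies in $4L$.*

*Proof.* By (S1), $\pi_*(\mathrm{tmf}_1(3)\otimes_{\mathrm{tmf}}E^e)$ is even and free of rank 8 over $\mathbb Z[a,b]$. The ideals $(2,v_1)$ and $(2,v_1,v_2)$ do not depend on the orientation, and $2,v_1,v_2$ is a regular sequence. Hence $U$ is free of rank 8 over $\mathbb F_2[a,b]/(a+b,a^3)$.

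The map $U\to H(\mathbb F_2)$ kills $a$ and sends $s,r$ to $\xi_1^2,\xi_2^2$. By dimension, $U/a=\mathbb F_2[s,r]/(s^4,r^2)$. This gives the basis. The socle of $U$ lies in $a^2U\cong U/a$, so it is one-dimensional. This proves (1).

Since $U$ is even, $L$ is even and torsion-free with $L/2=U$. Rationally $L$ is the Koszul homology of $c_4,c_6$ on $\mathbb Q[a,b]$. Being even, it is the quotient ring. This proves (2).

The 2-typical logarithm of a Weierstrass curve begins
$$T+\tfrac12a_1T^2+\tfrac14(a_1^3+2a_1a_2+2a_3)T^4$$
[S, IV.1]. Inverting it gives
$$s=-(a+b)/2,\qquad r=7s^3+abs-\tau,\qquad\text{where }\tau=a^2b/2.$$
Thus $\gamma s=s+a$ and $\tau\in L$. By (1), $a^2s^3\tau$ generates $L_{16}$. Put
$$Q=-a(s^3+\tau)=(a^4-a^3b+3a^2b^2+ab^3)/8.$$
Then $Q\equiv ar\bmod2$ and $Q-\gamma Q=(a^4-b^4)/8$.

For our curve,
$$c_4=a^4-12a^3b+14a^2b^2+12ab^3+b^4,$$
$$-c_6=a^6-18a^5b+75a^4b^2+75a^2b^4+18ab^5+b^6.$$
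Let $\varphi$ be the linear functional whose values on $a^8,a^7b,\dots,b^8$ are
$$3121,\ 297,\ 29,\ 3,\ 1,\ -3,\ 29,\ -297,\ 3121.$$
It kills the five monomial multiples of $c_4$ and the three of $c_6$, so it is defined on $L_{16}$. We find
$$\varphi(a^2s^3\tau)=-\tfrac{197}8,\qquad\varphi(a^5s^3)=-\tfrac{2051}4,\qquad\varphi\bigl(Q(Q-\gamma Q)\bigr)=\tfrac{195}4 .$$
Each of the last two elements is therefore twice a generator. ∎

## 3. The Tate square for a group of order two

Let $R=\inf(\mathbb F_2)\otimes_{\inf(\mathrm{tmf})}E$. Let $(G,X)$ be either $(C_2,R)$ or $(C_4/C_2,R^{C_2})$. Write $\iota$ for the generator of $G$ and $\sigma$ for its sign representation. Put
$$P=\pi_*X^e,\quad M=\pi_*X^G,\quad F=\pi_*\Phi^GX,\quad D=\pi_*X^{hG},\quad\widehat D=\pi_*X^{tG}.$$
In both applications $P$ will be known to be finite.

As $\mathbb F_2$ is a finite $\mathrm{tmf}$-module, each of these groups is $H$ of a $\mathrm{tmf}$-algebra. The Tate square [GM] gives an exact sequence of comodules and $M$-modules
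$$\cdots\to M_n\to F_n\oplus D_n\to\widehat D_n\xrightarrow{\ \partial\ }M_{n-1}\to\cdots.\tag{3.1}$$

Since $\underline\pi_0X=\underline{\mathbb F}_2$, we have $2=\mathrm{tr}(1)=0$. So the $RO(G)$-graded homotopy ring is commutative, and some $u\in\pi_{1-\sigma}X$ restricts to 1. The class $u$ becomes invertible in $X^h=\mathrm{Map}(EG_+,X)$. Put
$$\xi=u/a_\sigma\in F_1,\qquad\xi^{-1}=a_\sigma/u\in D_{-1}.$$
Then $\widehat D$ is obtained from $D$ by inverting $\xi^{-1}$. The cofiber sequence $G_+\to S^0\to S^\sigma$ gives an exact sequence
$$D\xrightarrow{\xi^{-1}}D\xrightarrow{\mathrm{res}}P\xrightarrow{\mathrm{tr}}D\xrightarrow{\xi^{-1}}D.\tag{3.2}$$

For $d\in D$ we have, in $M$,
$$\partial(\xi d)=\mathrm{tr}(\mathrm{res}\,d).\tag{3.3}$$
To see this, map $G_+\to S^0\to S^\sigma$ to $EG_+\to S^0\to\widetilde EG$ and smash with $X^h$. The class $ud\in\pi^G_*(S^\sigma\wedge X^h)$ has image $\xi d$ and boundary $\mathrm{res}\,d$. Now use that $\partial$ is induced by $X^{tG}\to\Sigma X_{hG}\to\Sigma X^G$.

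Let $\overline D$ and $D_{\rm tors}$ be the image and kernel of $D\to\widehat D$. Put $\widehat P=P^\iota/(1+\iota)P$.

**Lemma 3.** *$\overline D$ is free over $\mathbb F_2[\xi^{-1}]$ of rank at most $\dim\widehat P$. If equality holds, then restriction and transfer give isomorphisms $\overline D/\xi^{-1}\cong\widehat P$ and $P/P^\iota\cong D_{\rm tors}$.*

*Proof.* $D$ is bounded above and $D/\xi^{-1}\subset P$ is finite, so $D$ is finitely generated. Hence $\overline D$ is free. By (3.2), $\mathrm{tr}\,P=\ker\xi^{-1}$, and
$$(1+\iota)P=\mathrm{res}\,\mathrm{tr}\,P\subset\mathrm{res}\,D_{\rm tors}\subset\mathrm{res}\,D\subset P^\iota .$$
The middle quotient is $\overline D/\xi^{-1}$, which gives the inequality.

If equality holds, the outer inclusions are equalities. Then $D_{\rm tors}=\mathrm{tr}\,P+\xi^{-1}D_{\rm tors}$, so $D_{\rm tors}=\mathrm{tr}\,P$ by Nakayama's lemma. The kernel of $\mathrm{res}$ on this group is $\xi^{-1}D_{\rm tors}=0$. Therefore $\ker(\mathrm{tr})=\ker(1+\iota)$. ∎

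Assume for the rest of this section that equality holds. Let $F(w)\subset F$ be the preimage of $\xi^w\overline D$. For $g\in F(w)$, its *$w$-symbol* is
$$\mathrm{res}(\xi^{-w}g)\in\widehat P.$$
It has degree $|g|-w$, and symbols are multiplicative. Call a family of homogeneous elements $g_i\in F(w_i)$ *adapted*, with *weights* $w_i$, if

* their $w_i$-symbols form a basis of $\widehat P$, and
* $F$ has Poincaré series $\sum_i T^{|g_i|}/(1-T)$.

**Lemma 4.** *Given an adapted family, $F$ injects into $\widehat D$, and*
$$F=\bigoplus_i\mathbb F_2[\xi]\,g_i,\qquad\overline D=\bigoplus_i\mathbb F_2[\xi^{-1}]\,\xi^{-w_i}g_i .$$
*The following elements together form a basis of $M$:*

1. *the boundaries $\partial(\xi^{-j}g_i)$ for $0<j<w_i$, all other $\partial(\xi^{-j}g_i)$ being zero;*
2. *any lifts to $M$ of the elements $\xi^jg_i\in F$ for $0\le j\le-w_i$;*
3. *the transfers of elements representing a basis of $P/P^\iota$.*

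*Proof.* Nakayama's lemma gives the basis of $\overline D$. So the images of the $g_i$ in $\widehat D$ are independent over $\mathbb F_2[\xi]$, and the $g_i$ span $F$ by the Poincaré series. By (3.1), $\mathrm{im}\,\partial\cong\widehat D/(F+\overline D)$, and $M/\mathrm{im}\,\partial$ is an extension of $F\cap\overline D$ by $D_{\rm tors}$. ∎

## 4. First application: the subgroup $C_2$

Here $P=U$ and $F=H(\Phi^{C_2}E)$. We write $B=H(E^{C_2})$ for $M$.

### 4.1. An adapted family

Restrict the Real orientation $\mathbb{CP}^\infty\to\Sigma^{1+\sigma}E$ to the fixed set $\mathbb{RP}^\infty$. The generator of $H_n(\mathbb{RP}^\infty;\mathbb F_2)$ gives a class $\beta_n\in\pi_{n-1-\sigma}X$. We have $\beta_1=a_\sigma$, and $\beta_2,\beta_4,\beta_8$ restrict to $1,s,r$. Take $u=\beta_2$.

Consider the 24 monomials
$$\bar a^k\beta_4^i\beta_8^j\qquad(k\le2,\ i\le3,\ j\le1),$$
and put $w=i+j-k$. Divided by $u^w$, they give elements of $D$ that restrict to a basis of $U$. So $\widehat P=U$, and by (3.2) $D=\overline D$ is free of rank 24. Divided by $a_\sigma^w$, they give elements of $F(w)$ of degree $k+3i+7j$. By Lemma 1 these form an adapted family. Let $\Omega$ be the last one, of degree 18 and weight 2.

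Define classes of degrees $1,2,4,8$ in $B$ by
$$x=\bar a\beta_1,\qquad y=\bar a\beta_2,\qquad z=\bar a\beta_4,\qquad q=\bar a\beta_8 .$$
They restrict to $0,a,as,ar$. The *length* of a monomial in $x,y,z,q$ is its number of factors.

Lemma 4 gives $B=B'\oplus K$. Here $K=\mathrm{im}\,\partial=\ker(B\to F)$, and $B'$ has as basis the 14 monomials of length at most 2 other than $q^2$.

The involution $(k,i,j)\mapsto(2-k,3-i,1-j)$ changes (degree, weight) from $(n,w)$ to $(18-n,2-w)$. Hence $\dim K_n=\dim B'_{16-n}$. So $B$ has dimension 28 and vanishes above degree 16, and $B_{16}$ is spanned by $\omega=\partial(\xi^{-1}\Omega)$.

### 4.2. Operations

We claim that
$$Sq\,x=x,\qquad Sq\,y=y+x,\qquad Sq\,z=z+y,\qquad Sq\,q=q+z.\tag{4.1}$$
Since $Sq^i\beta_n=\binom{n-i}{i}\beta_{n-i}$, it suffices to show that $\beta_n=0$ for $n=3,5,6,7$.

On geometric fixed points the orientation factors through the nonzero map $\mathbb{RP}^\infty\to\Sigma\Phi^{C_2}BP_{\mathbb R}=\Sigma H\mathbb F_2$. That map is zero on $H_n$ unless $n$ is a power of 2. So the four classes vanish in $F$.

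The sequence (3.1) for $S^\sigma\wedge X$ has $\xi D$ in place of $D$. Thus the kernel of $\pi_{*-\sigma}X\to F$ is spanned by the $\partial(\xi^{-j}g_i)$ with $0<j<w_i-1$. Such a class needs $w_i\ge3$, so the symbol of $g_i$ has degree at least 6, and the class has degree at least 7. Hence $\pi_{m-\sigma}X\to F_m$ is injective for $m\le6$. This proves (4.1).

### 4.3. Products

*The product pairing of $B$ into $B_{16}$ is perfect.* The form on $\widehat D$ given by the coefficient of $\Omega$ in a product is nondegenerate over the graded field $\mathbb F_2[\xi^{\pm1}]$. Indeed, after rescaling, its reduction on $D/\xi^{-1}$ is the perfect pairing of $U$. So for each nonzero homogeneous $f\in B'$ there is a homogeneous $f'\in\widehat D$ such that $\Omega$ has coefficient $\xi^{-1}$ in $ff'$. Then $f\,\partial f'=\partial(ff')=\omega$. By dimension, $B'$ and $K$ are dually paired. Finally $K^2=0$, because $\partial$ is $B$-linear and $K$ maps to zero in $\widehat D$.

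By Lemma 1, monomials of length at least 3 lie in $K$. So monomials of length at least 6 vanish. The remaining monomials of degree 16, grouped by length, are
$$q^2;\qquad z^2q;\qquad z^4,\ y^2zq;\qquad x^2yzq,\ y^4q,\ y^2z^3.$$
Those of equal length are equal, because $B$ vanishes above degree 16 and
$$Sq^4(z^3q)=z^4+y^2zq,\quad Sq^2(y^3zq)=x^2yzq+y^4q,\quad Sq^4(y^2z^2q)=y^4q+y^2z^3.$$

**Lemma 5.** $y^2z^3=q(q+\gamma q)=\omega$.

*Proof.* Let $\widetilde B=\pi_*(\mathbb Z\otimes_{\mathrm{tmf}}E^{C_2})$, so that $\widetilde B/2\subset B$. For $n=4,8$ we have $\mathrm{res}\,\mathrm{tr}=1+\gamma^2=2$ on $L_n$. Hence $\widetilde B_n$ surjects onto a lattice of rank $\dim U_n$. These ranks are $3$ and $4$, equal to $\dim B_n$. So $y^2,z,q$ lift to classes $V,Z,\widetilde Q$ in $\widetilde B$.

Restriction kills $B_{16}\subset K$, so $\mathrm{res}\,\widetilde B_{16}\subset2L$. A class of $\widetilde B_{16}$ whose restriction is not in $4L$ therefore reduces to $\omega$.

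The restrictions of $V,Z,\widetilde Q$ have the form $a^2+2\delta_1$, $as+2\delta_2$, $Q+2\delta_3$. Since $a^3\in2L$,
$$\mathrm{res}(VZ^3)\equiv a^5s^3\pmod{4L}.$$
The elements $Q\gamma\delta_3$ and $\delta_3\gamma Q$ of $L_{16}\cong\mathbb Z$ are exchanged by $\gamma$, so they agree up to sign. Hence
$$\mathrm{res}\bigl(\widetilde Q(\widetilde Q-\gamma\widetilde Q)\bigr)\equiv Q(Q-\gamma Q)\pmod{4L}.$$
Now apply Lemma 2(3). ∎

Thus a monomial of degree 16 equals $\omega$ if it has length 5, and is zero if it is longer. The pairing on the following 28 monomials is therefore triangular with nonzero diagonal, so they are a basis of $B$.

| $n$ | degree $n$ | degree $16-n$ |
|---|---|---|
| 0 | $1$ | $x^2yzq$ |
| 1 | $x$ | $xyzq$ |
| 2 | $y,\ x^2$ | $yzq,\ x^2zq$ |
| 3 | $xy$ | $xzq$ |
| 4 | $z,\ y^2,\ x^2y$ | $zq,\ z^3,\ y^2z^2$ |
| 5 | $xz$ | $xyq$ |
| 6 | $yz,\ x^2z$ | $yq,\ x^2q$ |
| 7 | $xyz$ | $xq$ |
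| 8 | $q,\ z^2,\ y^2z,\ y^4$ | (the same) |

Pairing with this basis gives the multiplication rule:

> **(R)** A monomial of degree less than 16 equals the listed monomial of the same degree and length. It is zero if there is none.

### 4.4. The action of $\gamma$

The involution $\gamma$ of $B$ commutes with the operations and fixes $x$. The operation $Sq^1Sq^2Sq^4$ sends $q$ to $x$ and kills the other basis elements of $B_8$. So
$$\gamma q=q+\epsilon_1z^2+\epsilon_2y^2z+\epsilon\,y^4$$
for some constants. Applying $Sq^4$ and then $Sq^2$ gives
$$\gamma z=z+\epsilon_1y^2+\epsilon_2x^2y,\qquad\gamma y=y+\epsilon_1x^2 .$$

In $U$ we have $\gamma(as)=as+a^2$, so $\epsilon_1=1$. Then $1+\gamma$ sends both $z^2$ and $y^2z$ to $y^4$, and kills $y^4$. Since $(1+\gamma)^2q=0$, we get $\epsilon_2=1$. The value of $\epsilon$ will not matter.

By (R), the nonzero values of $1+\gamma$ on the basis are
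$$\begin{gathered}y\mapsto x^2,\qquad z\mapsto y^2+x^2y,\qquad q\mapsto z^2+y^2z+\epsilon y^4,\\ z^2,\,y^2z\mapsto y^4,\qquad zq,\,z^3\mapsto y^2z^2,\qquad yzq\mapsto x^2zq.\end{gathered}\tag{4.2}$$
So $B/B^\gamma$ has basis $y,z,q,z^2,z^3,yzq$. Put
$$f_3=xy,\quad f_5=xz,\quad f_6=yz+x^2z,\quad f_9=xq,\quad f_{10}=yq+x^2q,\quad f_{12}=zq+z^3 .$$
Then $\widehat B=B^\gamma/(1+\gamma)B$ has dimension 16, with basis
$$\{1,x\}\cdot\{1,f_3,f_5,f_6,f_9,f_{10},f_{12},f_3f_{12}\}.$$
By (4.1), the nonzero values of $Sq^1,\dots,Sq^4$ on the $f_n$ in $\widehat B$ are
$$\begin{gathered}Sq^1f_6=f_5,\qquad Sq^1f_{10}=f_9,\qquad Sq^2f_5=f_3,\qquad Sq^2f_{12}=f_{10},\\ Sq^3f_6=f_3,\qquad Sq^4f_9=f_5,\qquad Sq^4f_{10}=f_6.\end{gathered}\tag{4.3}$$

## 5. Second application: the quotient $C_4/C_2$

Now $P=B$, $F=H(\Phi^{C_4}E)$ and $M=H(\mathrm{tmf}_0(5))$.

### 5.1. An adapted family exists

The truncation $X\to H\underline{\mathbb F}_2$ gives a ring map $\widehat D\to\pi_*H\mathbb F_2^{tG}=\mathbb F_2[\xi^{\pm1}]$. It carries $\overline D$ into $\mathbb F_2[\xi^{-1}]$. The ring $\pi_*\Phi^GH\underline{\mathbb F}_2=\mathbb F_2[\xi]$ injects into the target. So by Lemma 1, a nonzero primitive of $F_n$ goes to $\xi^n$. This proves:

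> **(P)** If $F_n$ contains a nonzero primitive, then $n\in\{0,4,8,\dots\}$, and the primitive does not lie in $F(w)$ for any $w<n$.

A nonzero subcomodule of $F$ contains a nonzero primitive, so (P) shows that $F\to\widehat D$ is injective. Hence $F$ is free over $\mathbb F_2[\xi]$. By Lemma 1 it has 16 generators, in degrees
$$0,3,4,6,7,7,9,10,10,11,13,13,14,16,17,20.\tag{5.1}$$
Since $\dim\widehat B=16$, equality holds in Lemma 3, and $\widehat D=F[\xi^{-1}]$.

Setting $\xi=1$ identifies all the $\widehat D_n$ with a single vector space. In it the $F_n$ form an increasing flag and the $\overline D_n$ a decreasing flag. Any two flags have a common basis, so an adapted family $(g_i)$ exists. Its members have the degrees (5.1), and their symbols have, in some order, the degrees of $\widehat B$:
$$0,1,3,4,5,6,6,7,9,10,10,11,12,13,15,16.\tag{5.2}$$

### 5.2. The weights

By (P), $\xi$ is not primitive, so $Sq\,\xi=\xi+1$ and $Sq(\xi^w)=\xi^w(1+\xi^{-1})^w$. The $w$-symbol therefore commutes with the operations. It gives an exact sequence of comodules
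$$0\to F(w-1)\to F(w)\to W(w)\to0.$$
Here $W(w)\subset\widehat B$ is spanned by the symbols of those $g_i$ with $w_i\le w$.

By (P), $F(-1)=0$, so $F(0)$ embeds in $\widehat B$. No operation sends a class of positive degree in $\widehat B$ to 1. So a nonzero element of least positive degree in $F(0)$ would be primitive, contrary to (P). Hence $F(0)=\mathbb F_2$. One $g_i$ is thus $1$, and all the others have weight at least 1.

Let $h$ be the $g_i$ of degree 3. Its symbol has degree 1 or 2. By (5.2), it has symbol $x$ and weight 2.

**Lemma 6.** *All six $f_n$ lie in $W(1)$.*

*Proof.* No $g_i$ has degree 5, so $xf_3\notin W(1)$. Since $Sq^2(xf_5)=xf_3$, also $xf_5\notin W(1)$. No $g_i$ has degree 8, so $W(1)$ and $W(2)$ agree in degree 6, and $xf_5\notin W(2)$. Since $Sq^1Sq^4(xf_{10})=xf_5$, also $xf_{10}\notin W(2)$. So the $g_i$ whose symbol has degree 11 has degree at least 14.

Twelve of the $g_i$ have degree at most 13, but only eleven have symbol of degree at most 10. So some $g_i$ of degree at most 13 has symbol of degree at least 12. It must have weight 1 and symbol $f_{12}$. By (4.3), the other $f_n$ are obtained from $f_{12}$ by operations. ∎

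Let $\lambda_{n+1}\in F(1)$ have degree $n+1$ and symbol $f_n$. Put $\lambda_0=1$ and $\lambda_{17}=\lambda_4\lambda_{13}$. The sixteen elements
$$\lambda_d,\quad h\lambda_d\qquad(d=0,4,6,7,10,11,13,17)$$
have the degrees (5.1), and their symbols are our basis of $\widehat B$. They therefore form an adapted family. The weight of $\lambda_d$ is $0$ for $d=0$, is $2$ for $d=17$, and is $1$ otherwise. Multiplication by $h$ adds 2 to the weight.

### 5.3. Operations on the adapted family

The 1-symbol is injective in positive degrees, so (4.3) gives the operations on the six $\lambda_{n+1}$, except for $Sq^4\lambda_4$. The remaining values follow from (P), which says that $\lambda_4$, $\lambda_{17}$ and $h$ are not primitive.

* For $\lambda_4$, the only possibility is $Sq^4\lambda_4=1$.
* $F(2)$ vanishes in degrees 15 and 16, and is spanned by $\lambda_{13}$ in degree 13. So $Sq^1,Sq^2,Sq^3$ kill $\lambda_{17}$, and $Sq^4\lambda_{17}=\lambda_{13}$.
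* As $x$ is primitive, $Sq^ih\in F(1)$ for $i>0$. Below degree 4, $F(1)$ is spanned by $1$ and $\xi$. So $Sq^1h=0$, hence $Sq^3h=0$, and $Sq^2h=\xi$.

In summary, $Sq\,\xi=\xi+1$ and $Sq\,h=h+\xi$, and the nonzero values on the $\lambda_d$ are
$$\begin{aligned}Sq^1&:\ \lambda_7\mapsto\lambda_6,\quad\lambda_{11}\mapsto\lambda_{10};\\ Sq^2&:\ \lambda_6\mapsto\lambda_4,\quad\lambda_{13}\mapsto\lambda_{11};\\ Sq^3&:\ \lambda_7\mapsto\lambda_4;\\ Sq^4&:\ \lambda_4\mapsto\lambda_0,\quad\lambda_{10}\mapsto\lambda_6,\quad\lambda_{11}\mapsto\lambda_7,\quad\lambda_{17}\mapsto\lambda_{13}.\end{aligned}\tag{5.3}$$

## 6. Proof of the theorem

### The basis

Put $k(\lambda)=\partial(\xi^{-1}h\lambda)$ and $l(\lambda)=\partial(\xi^{-2}h\lambda)$. Note that $l(\lambda_0)=0$. By Lemma 4, $M$ has a basis consisting of $1$, the seventeen boundaries
$$k_{d+1}=k(\lambda_d),\qquad l_d=l(\lambda_d)\ \ (d\ne0),\qquad p_{15}=\partial(\xi^{-1}\lambda_{17}),\qquad p_{16}=\partial(\xi^{-3}h\lambda_{17}),$$
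and the six transfers
$$t_2,\ t_4,\ t_8,\ t_8',\ t_{12},\ t_{14}\quad\text{of}\quad y,\ z,\ q,\ z^2,\ z^3,\ yzq .$$
Subscripts are degrees. So the last column of the table in §1 defines a basis with the stated degrees.

The transfer kills $(1+\gamma)B$. Formula (3.3), applied to the adapted family, gives
$$\mathrm{tr}(x)=k_1,\qquad\mathrm{tr}(xf_n)=l_{n+1},\qquad\mathrm{tr}(\omega)=p_{16}.\tag{6.1}$$

### The coaction

We have
$$Sq(\xi^{-1}h)=(\xi^{-1}+\xi^{-2}+\xi^{-3}+\cdots)(h+\xi),\qquad Sq(\xi^{-2}h)=(\xi^{-2}+\xi^{-4}+\cdots)(h+\xi).$$
Apply the Cartan formula and discard the terms that $\partial$ kills by Lemma 4. For $i=1,2,4$ this gives
$$Sq^ik(\lambda_d)=k(Sq^i\lambda_d)+l(Sq^{i-1}\lambda_d),\qquad Sq^il(\lambda_d)=l(Sq^i\lambda_d),\tag{6.2}$$
with two exceptions, caused by the larger weight of $\lambda_{17}$:
$$Sq^2k_{18}=\partial\bigl((\xi^{-3}h+1)\lambda_{17}\bigr)=p_{16},\qquad Sq^2l_{17}=\partial\bigl((\xi^{-4}h+\xi^{-1})\lambda_{17}\bigr)=p_{15}.$$
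In the same way, $p_{15}$ and $p_{16}$ are primitive.

Substituting (5.3) into (6.2) gives the operations on the $l_d$ directly. On the $k_n$ we get the following, with $k_1$ primitive.

| | $k_5$ | $k_7$ | $k_8$ | $k_{11}$ | $k_{12}$ | $k_{14}$ | $k_{18}$ |
|---|---|---|---|---|---|---|---|
| $Sq^1$ | $l_4$ | $l_6$ | $k_7+l_7$ | $l_{10}$ | $k_{11}+l_{11}$ | $l_{13}$ | $l_{17}$ |
| $Sq^2$ | 0 | $k_5$ | $l_6$ | 0 | $l_{10}$ | $k_{12}$ | $p_{16}$ |
| $Sq^4$ | $k_1$ | 0 | $l_4$ | $k_7$ | $k_8$ | 0 | $k_{14}$ |

The transfer is a comodule map. So (4.1), (R), (4.2) and (6.1) give the following.

| | $t_2$ | $t_4$ | $t_8$ | $t_8'$ | $t_{12}$ | $t_{14}$ |
|---|---|---|---|---|---|---|
| $Sq^1$ | $k_1$ | 0 | 0 | 0 | 0 | $l_{13}$ |
| $Sq^2$ | 0 | $t_2$ | 0 | 0 | $l_{10}$ | $t_{12}$ |
| $Sq^4$ | 0 | 0 | $t_4$ | $l_4$ | $t_8'$ | $l_{10}$ |

Forming the sums that define the $m_i$ gives exactly the table in §1.

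### The products

Since $F(0)=\mathbb F_2$, every class of positive degree in $M$ maps to zero in $\widehat D$. As $\partial$ is $M$-linear, such a class annihilates all seventeen boundaries.

For the transfers, Frobenius reciprocity gives
$$\mathrm{tr}(v)\,\mathrm{tr}(v')=\mathrm{tr}\bigl(v'\cdot(1+\gamma)v\bigr).$$
This vanishes above degree 16. In the remaining cases we use (4.2), (R), (6.1) and Lemma 5.

* Multiplying $y,z,q,z^2,z^3,yzq$ by $(1+\gamma)y=x^2$ gives $x^2y,\ x^2z,\ x^2q,\ 0,\ 0,\ \omega$. Their transfers are $l_4,l_6,l_{10},0,0,p_{16}$.
* Multiplying $z,q,z^2,z^3$ by $(1+\gamma)z=y^2+x^2y$ gives $y^2z+y^4,\ z^3+y^2z^2,\ y^2z^2,\ \omega$. Their transfers are $t_8',t_{12},0,p_{16}$.
* Multiplying $q,z^2$ by $(1+\gamma)z^2=y^4$ gives $\omega,0$. Finally $q\cdot(1+\gamma)q=\omega$.

So the nonzero products are
$$t_2^2=l_4,\quad t_2t_4=l_6,\quad t_2t_8=l_{10},\quad t_4^2=t_8',\quad t_4t_8=t_{12},$$
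$$t_2t_{14}=t_4t_{12}=t_8^2=t_8t_8'=p_{16}.$$
In the basis $m_i$, these are the products in the theorem. ∎

## References

[BO] M. Behrens and K. Ormsby, *On the homotopy of Q(3) and Q(5) at the prime 2*, Algebr. Geom. Topol. 16 (2016).

[C] C. Carrick, *On the Adams spectral sequence of $eo_2(C_4)$*, arXiv:2611.16531.

[CH] C. Carrick and M. A. Hill, *On higher real K-theories and finite spectra*, arXiv:2507.07051.

[CHR] C. Carrick, M. A. Hill and D. C. Ravenel, *The homological slice spectral sequence in motivic and Real bordism*, arXiv:2304.01960.

[DHM] D. Dugger, C. Hazel and C. May, *Equivariant $\underline{\mathbb Z/\ell}$-modules for the cyclic group $C_2$*, arXiv:2203.05287.

[GM] J. P. C. Greenlees and J. P. May, *Generalized Tate cohomology*, Mem. Amer. Math. Soc. 113 (1995).

[HHR] M. A. Hill, M. J. Hopkins and D. C. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).

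[HK] P. Hu and I. Kriz, *Real-oriented homotopy theory and an analogue of the Adams–Novikov spectral sequence*, Topology 40 (2001).

[M] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016); arXiv:1305.6100.

[Q] R. Quinn, forthcoming work on $\mathrm{tmf}_1(5)$ as a form of $BP^{((C_4))}\langle1\rangle$: Theorem B, Corollaries C and 5.3.2, and Lemma 4.3.3, as quoted in [C].

[S] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.
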